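\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ini}{in}

\title[A degree bound for toric rings satisfying $(S_2)$]{Sturmfels' degree bound for toric rings satisfying Serre's condition $(S_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subseteq\P^r$ be a projective toric variety of degree $d$, not necessarily normal. It is conjectured that the ideal of $X$ is generated in degree at most $d$. We prove this, in all dimensions and over any field, when the homogeneous coordinate ring satisfies Serre's condition $(S_2)$. In that case every reduced reverse lexicographic Gr\"obner basis has degree at most $d$, which is sharp in every codimension. For an arbitrary toric variety, we show that a minimal generator of larger degree must come from a second syzygy of the cokernel of the map to the $S_2$-ification.
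\end{abstract}

\maketitle

\section{Introduction}

\noindent We fix a field $k$, on which no assumption is made. Let $A=\{a_0,\dots,a_r\}$ be a finite set generating the group $\Z^{n+1}$, $n\geq1$, and suppose that a linear function $\deg$ takes the value $1$ on $A$. The \emph{toric ring} of $A$ is $R=k[t^{a_0},\dots,t^{a_r}]$. Its \emph{toric ideal} $I$ is the kernel of the map from $S=k[x_0,\dots,x_r]$ to $R$ sending $x_j$ to $t^{a_j}$. This ideal defines a projective toric variety $X\subseteq\P^r$ of dimension $n$ and codimension $e=r-n$, whose degree $d$ is the normalized volume of the convex hull of $A$. A long-standing conjecture, recorded by Sturmfels \cite[Conjecture 4.1]{St}, predicts that
\begin{equation}\label{conj}
I \text{ is generated in degree at most } d.
\end{equation}
It was stated for all irreducible varieties, as a consequence of the regularity conjecture of Eisenbud--Goto \cite{EG}. In that generality it was disproved by McCullough--Peeva \cite{MP}, but their examples are not toric.

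The bound (\ref{conj}) is known for curves \cite{GLP}, in codimension two \cite{PS}, and when $R$ is Cohen--Macaulay \cite{EG} or Buchsbaum \cite{SV}. It is also known for several classes of simplicial toric varieties \cite{HH}, \cite{N}, \cite{GGG}. In general, Sturmfels \cite[Lemma 4.6]{St} showed that every reduced Gr\"obner basis of $I$ has degree at most $ed$, and Caviglia--Hilmer \cite{CH} recently proved that $\reg(I)\leq d^d(d-1)$ for $d\geq2$. Much better bounds for a particular reverse lexicographic order were obtained in the simplicial case by Hellus--Hoa--St\"uckrad \cite{HHS} and Hanyu \cite{Ha}.

In this paper we prove (\ref{conj}) under Serre's condition $(S_2)$, with no restriction on the dimension, the codimension, or the shape of the polytope. The main result is the following.

\begin{theorem}\label{main1}
Let $X\subseteq\P^r$ be a projective toric variety of degree $d$ whose homogeneous coordinate ring $R$ satisfies $(S_2)$. Then $I$ is generated in degree at most $d$. More precisely, for every ordering of the variables, the reduced reverse lexicographic Gr\"obner basis of $I$ consists of binomials of degree at most $d$.
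\end{theorem}

The Gr\"obner bound removes the factor $e$ from Sturmfels' estimate for these rings and orders, and it is attained in every codimension (Remark \ref{sharp}). As far as we know, it is new even for Cohen--Macaulay toric rings, where the usual argument by general linear sections gives a Gr\"obner basis only after a change of coordinates. A toric ring satisfying $(S_2)$ need not be Buchsbaum, and its equations can have larger degree than is possible in the Cohen--Macaulay case (Remark \ref{segre}).

We do not prove (\ref{conj}) for all toric varieties, but we can say where a failure would have to come from. Let $R'$ be the span of the Laurent monomials that lie in $R_\fp$ for every prime $\fp\subset R$ of height one. This is the $S_2$-ification of $R$. For a graded $S$-module $M$, put $\tau_i(M)=\sup\{j\mid \Tor_i^S(M,k)_j\neq0\}$, so that (\ref{conj}) reads $\tau_1(R)\leq d$.

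\begin{theorem}\label{main2}
Let $X\subseteq\P^r$ be any projective toric variety of degree $d$. Then for all $i\geq1$,
$$\tau_i(R)\leq\max\{\,id,\ \tau_{i+1}(R'/R)\,\}.$$
\end{theorem}

The main point of both proofs is that divisibility by a variable in $R'$ can be tested in an auxiliary Artinian ring of length at most $d$. In such a ring, a product of more than $d$ elements cannot vanish unless a shorter subproduct vanishes. Related counts bound the generators and the regularity of a monomial ideal by its arithmetic degree \cite{STV}, \cite{HT}. Chains of divisorial ideals are used in a similar way in factorization theory \cite{GH}.

In Section \ref{prelim} we introduce the auxiliary rings and prove three lemmas. Section \ref{proofs} contains the proofs of the theorems, followed by a corollary and some examples.

\section{Preliminaries}\label{prelim}

\noindent We keep the notation of the introduction. Write $\N A$ for the semigroup generated by $A$ and $\fm$ for the ideal of $S$ generated by the variables. For $w\in\N^{r+1}$, set $Aw=\sum w_ja_j$. The rings $R$ and $R'$ are $\Z^{n+1}$-graded, and each of their graded pieces has dimension at most one.

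Recall that a Noetherian domain satisfies $(S_2)$ if and only if its nonzero principal ideals have no embedded primes. In that case membership in a principal ideal can be checked at the primes of height one, so the domain is the intersection of its localizations at these primes. In particular,
\begin{equation}\label{s2}
R'=R \quad\text{if $R$ satisfies $(S_2)$.}
\end{equation}

For $p\in\N A$, define
$$B_p=\prod_{\fp} R_\fp/t^pR_\fp,$$
where $\fp$ runs over the finitely many height one primes of $R$ containing $t^p$. This is an Artinian $R$-algebra, and $B_0$ is the zero ring. By its length we mean its length as a module over itself.

\begin{lemma}\label{length}
Let $p\in\N A$.
\begin{enumerate}
\item[(1)] One has $\length B_p\leq d\cdot\deg p$.
\item[(2)] For $z\in\N A$, the image of $t^z$ in $B_p$ is zero if and only if $t^{z-p}\in R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $p\neq0$. Since $R$ is a domain of multiplicity $d$, the graded ring $R/t^pR$ has dimension $n$ and multiplicity $d\cdot\deg p$. Its minimal primes are the height one primes $\fp$ containing $t^p$, and each $R/\fp$ has dimension $n$. The associativity formula for multiplicities gives
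$$d\cdot\deg p=\sum_\fp\length(R_\fp/t^pR_\fp)\cdot\deg(R/\fp)\geq\length B_p.$$
For (2), the image of $t^z$ is zero exactly when $t^{z-p}\in R_\fp$ for every height one prime $\fp$ containing $t^p$. At the other height one primes $t^p$ is a unit, so this condition holds automatically.
\end{proof}

Next we attach a complex to a sequence of elements acting on a module. Let $B$ be a commutative ring, let $E$ be a $B$-module, and let $f_1,\dots,f_D\in B$, with repetitions allowed. Consider the exterior algebra $\bigwedge k^D$, with its standard basis $\epsilon_U$ indexed by the subsets $U\subseteq\{1,\dots,D\}$. We place $\epsilon_U$ in homological degree $|U|$ and use the Koszul differential determined by $\partial\epsilon_j=1$. Define
$$C(E;f_1,\dots,f_D)=\operatorname{span}_k\Big\{\epsilon_U\ \Big|\ \Big(\prod_{j\notin U}f_j\Big)E=0\Big\}.$$
The condition on $U$ passes to subsets, so this is a subcomplex of $\bigwedge k^D$.

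The following lemma is close to the bounds of Kalai--Meshulam \cite{KM} for Leray numbers of unions of simplicial complexes. We prove it directly by the standard link and deletion sequence.

\begin{lemma}\label{vanishing}
Assume that $E$ has finite length $\ell$. Then
$$H_q\big(C(E;f_1,\dots,f_D)\big)=0\quad\text{for } q<D-\ell.$$
In particular, if $f_1\cdots f_DE=0$, then a subproduct with at most $\ell$ factors annihilates $E$.
\end{lemma}

\begin{proof}
We use induction on $D$. For $D=0$ there is nothing to prove. Let $D\geq1$ and write $C=C(E;f_1,\dots,f_D)$.

Suppose first that $f_DE=E$. Then for $U\subseteq\{1,\dots,D-1\}$, we have $\epsilon_U\in C$ if and only if $\epsilon_{U\cup\{D\}}\in C$. Thus exterior multiplication by $\epsilon_D$ preserves $C$. It is a contracting homotopy, so $C$ is exact.

Suppose now that $f_DE\neq E$, so that $f_DE$ has length at most $\ell-1$. Separating the subsets $U$ according to whether they contain $D$, we get an exact sequence of complexes
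$$0\longrightarrow C(f_DE;f_1,\dots,f_{D-1})_\bullet\longrightarrow C_\bullet\longrightarrow C(E;f_1,\dots,f_{D-1})_{\bullet-1}\longrightarrow0.$$
By induction, the $q$-th homology of the left-hand complex vanishes for $q<(D-1)-(\ell-1)$, and that of the right-hand complex vanishes for $q-1<(D-1)-\ell$. Both conditions say that $q<D-\ell$, which proves the first assertion.

If $f_1\cdots f_DE=0$, then $\epsilon_\emptyset\in C_0$. When $D>\ell$ this element is a boundary, so $C$ contains some $\epsilon_j$. This means that the factor $f_j$ can be omitted. Repeating the argument gives the second assertion.
\end{proof}

Finally, we record an elementary description of reverse lexicographic initial ideals. Order the variables by $x_0>\cdots>x_r$. For monomials of the same degree, $x^{w'}<x^w$ means that the last nonzero entry of $w'-w$ is positive. Denote by $w_{<j}$ the vector obtained from $w$ by setting the entries $w_j,\dots,w_r$ equal to zero.

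\begin{lemma}\label{revlex}
A monomial $x^w$ lies in $\ini(I)$ if and only if $Aw_{<j}-a_j\in\N A$ for some $j$.
\end{lemma}

\begin{proof}
The ideal $I$ is spanned over $k$ by the binomials $x^w-x^{w'}$ with $Aw=Aw'$. Hence $x^w\in\ini(I)$ if and only if there is $w'\in\N^{r+1}$ with $Aw'=Aw$ and $x^{w'}<x^w$. Given such a $w'$, let $j$ be the last index at which $w$ and $w'$ differ. Then $w'_j>w_j$, and
$$Aw_{<j}-a_j=Aw'_{<j}+(w'_j-w_j-1)a_j\in\N A.$$
Conversely, suppose that $Aw_{<j}=Aw''$ with $w''\in\N^{r+1}$ and $w''_j\geq1$. The last nonzero entry of $w''-w_{<j}$ has index at least $j$, so it is positive. Thus $x^{w_{<j}}\in\ini(I)$, and this monomial divides $x^w$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\noindent We apply Lemma \ref{vanishing} to the rings $B_p$. Together with Lemma \ref{length}, its second assertion gives the following statement, which holds for every toric ring and every $a\in A$:
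\begin{equation}\label{short}
\text{if $t^{Aw-a}\in R'$, then $x^w$ has a divisor $x^u$ of degree at most $d$ with $t^{Au-a}\in R'$.}
\end{equation}
Indeed, take $E=B_a$, and take for $f_1,\dots,f_D$ the images of the variables dividing $x^w$, listed with multiplicity.

\begin{proof}[Proof of Theorem \ref{main1}]
After renumbering we may assume that $x_0>\cdots>x_r$. Let $x^w\in\ini(I)$. By Lemma \ref{revlex}, there is an index $j$ with $t^{Aw_{<j}-a_j}\in R$. By (\ref{short}), the monomial $x^{w_{<j}}$ has a divisor $x^u$ of degree at most $d$ such that $t^{Au-a_j}\in R'$.

Since $R$ satisfies $(S_2)$, we have $R'=R$ by (\ref{s2}), and so $Au-a_j\in\N A$. As $u=u_{<j}$, Lemma \ref{revlex} shows that $x^u\in\ini(I)$. Therefore $\ini(I)$ is generated in degree at most $d$. The reduced Gr\"obner basis of $I$ consists of homogeneous binomials whose initial terms are the minimal generators of $\ini(I)$, and it generates $I$. This proves the theorem.
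\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $i\geq1$. We claim that
\begin{equation}\label{claim}
\Tor_i^S(R',k)_b=0\quad\text{for every $b\in\N A$ with $\deg b>id$.}
\end{equation}
Put $D=\deg b$ and write $b=b_1+\cdots+b_D$ with $b_j\in A$. Let $f_j\in S$ be the variable corresponding to $b_j$. Consider the $\Z^{n+1}$-graded Koszul complex
$$K=K(x_0,\dots,x_r,f_1,\dots,f_D;R').$$
Each $f_j$ is one of the variables. After a homogeneous change of basis, $K$ is therefore the tensor product of $K(x_0,\dots,x_r;R')$ with an exterior algebra having zero differential. It follows that $\Tor_i^S(R',k)_b$ is a direct summand of $H_i(K_b)$. So it suffices to show that $H_i(K_b)=0$.

For $T\subseteq\{0,\dots,r\}$ and $U\subseteq\{1,\dots,D\}$, put $a_T=\sum_{j\in T}a_j$ and $b_U=\sum_{j\in U}b_j$. The complex $K_b$ has a basis indexed by the pairs $(T,U)$ such that $t^{b-a_T-b_U}\in R'$, with $(T,U)$ in homological degree $|T|+|U|$. Since $b-b_U=\sum_{j\notin U}b_j$, Lemma \ref{length}(2) shows that this condition is equivalent to
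$$\Big(\prod_{j\notin U}f_j\Big)B_{a_T}=0.$$
Filter $K_b$ by the subcomplexes spanned by the pairs with $|T|\leq s$. The differential on the $s$-th graded piece only removes elements from $U$. Up to signs, this piece is
$$\bigoplus_{|T|=s}C(B_{a_T};f_1,\dots,f_D)_{\bullet-s}.$$
If $s>i$, it is zero in homological degree $i$. If $0\leq s\leq i$, then $\length B_{a_T}\leq sd$ by Lemma \ref{length}(1), and
$$(i-s)+sd\leq id<D.$$
Hence $H_{i-s}\big(C(B_{a_T};f_1,\dots,f_D)\big)=0$ by Lemma \ref{vanishing}. Thus no graded piece has homology in degree $i$, so $H_i(K_b)=0$. This proves (\ref{claim}).

Now let $b\in\Z^{n+1}$ satisfy $\deg b>id$ and $\Tor_i^S(R,k)_b\neq0$. The Koszul complex $K(x_0,\dots,x_r;R)$ vanishes in degrees outside $\N A$, so $b\in\N A$. In the exact sequence
$$\Tor_{i+1}^S(R'/R,k)_b\longrightarrow\Tor_i^S(R,k)_b\longrightarrow\Tor_i^S(R',k)_b,$$
the last term is zero by (\ref{claim}). Therefore the first term is nonzero, and $\deg b\leq\tau_{i+1}(R'/R)$.
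\end{proof}

When the variety $X$ satisfies $(S_2)$, the condition can fail for $R$ only at the vertex of the cone. The correction is then measured by the module $H^1_*(\sI_X)=\bigoplus_jH^1(\P^r,\sI_X(j))$.

\begin{corollary}\label{local}
Let $X\subseteq\P^r$ be a projective toric variety of degree $d$ which satisfies $(S_2)$, for instance a normal or a locally Cohen--Macaulay one.
\begin{enumerate}
\item[(1)] If $\fm^sH^1_*(\sI_X)=0$, then every reduced reverse lexicographic Gr\"obner basis of $I$ has degree at most $d+s$.
\item[(2)] If $H^1(\P^r,\sI_X(j))=0$ for all $j\geq d-1$, then $I$ is generated in degree at most $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $a\in A$, the ring $R[t^{-a}]$ is a Laurent polynomial ring over an affine chart of $X$. It therefore satisfies $(S_2)$ and contains $R'$. Thus $R'\subseteq\bigoplus_jH^0(X,\sO_X(j))$, and $R'/R$ is a submodule of $H^1_*(\sI_X)$.

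For (1), this gives $\fm^sR'\subseteq R$. Let $x^w$ be a minimal generator of $\ini(I)$ of degree greater than $d+s$. By Lemma \ref{revlex} and minimality, there is $j$ with $w=w_{<j}$ and $t^{Aw-a_j}\in R$. Choose $x^u$ as in (\ref{short}), and multiply it by $s$ further variables to get a proper divisor $x^{u'}$ of $x^w$. Then $t^{Au'-a_j}\in R$, so $x^{u'}\in\ini(I)$, a contradiction.

For (2), the module $R'/R$ vanishes in degrees at least $d-1$. Its Koszul complex shows that $\tau_2(R'/R)\leq d$, and Theorem \ref{main2} applies.
\end{proof}

Note that no vanishing is required here for the higher cohomology of $\sO_X$.

\begin{remark}\label{sharp}
The bound on generators in Theorem \ref{main1} is attained by toric hypersurfaces. The Gr\"obner bound cannot be improved by a term involving the codimension, even for normal rings. Let $X\subseteq\P^d$ be the rational normal curve, with $a_j=(1,j)$ for $0\leq j\leq d$ and $d\geq2$. Order the variables so that $x_d$ is the smallest and $x_1$ is the next smallest. For $m<d$, any other monomial with the same image as $x_1^m$ is free of $x_d$ and has a smaller exponent of $x_1$, so it is larger than $x_1^m$. On the other hand, $x_1^d-x_0^{d-1}x_d\in I$. Hence $x_1^d$ is a minimal generator of $\ini(I)$, while $e=d-1$.
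\end{remark}

\begin{remark}\label{segre}
Let $C\subseteq\P^2$ be the curve $y^m=x^{m-1}z$ with $m\geq4$, and let $X=C\times\P^1\subseteq\P^5$ be the Segre embedding. Then $X$ is a non-normal, non-simplicial toric surface with $d=2m$ and $e=3$. It is locally Cohen--Macaulay. The K\"unneth formula gives $H^1_\fm(R)=0$ and
$$H^2_\fm(R)=\bigoplus_{j=0}^{m-3}H^1(C,\sO_C(j))\otimes H^0(\P^1,\sO_{\P^1}(j)),$$
which is not annihilated by $\fm$. Thus $R$ satisfies $(S_2)$ but is not Buchsbaum. The equation of $C$, written in the variables of the corresponding face, is a minimal generator of $I$ of degree $m=d/2$. For large $m$ this exceeds the Castelnuovo bound $\lceil(d-1)/e\rceil+1$ that holds for Cohen--Macaulay domains.
\end{remark}

\begin{remark}\label{general}
Part of the argument does not use the torus action. Let $S/J$ be any standard graded domain of multiplicity $d$ and dimension at least two that satisfies $(S_2)$. Suppose that $J$ contains a form
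$$F=f_1\cdots f_D-yG,$$
where $y\notin J$ and $f_1,\dots,f_D$ are linear forms, and $D>d$. The proof of (\ref{short}) shows that, after renumbering, $f_1\cdots f_{D-1}-yH\in J$ for some form $H$. Then
$$F=f_D(f_1\cdots f_{D-1}-yH)+y(f_DH-G),$$
and $f_DH-G\in J$ because $J$ is prime. So $F$ is not a minimal generator of $J$. In particular, the ideal of a projectively normal variety of degree $d$ has no binomial minimal generator of degree greater than $d$.
\end{remark}

\end{document}
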